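\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\NSW}{\mathsf{NSW}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\EF}{\mathsf{EF1}}
\newcommand{\EFX}{\mathsf{EFX}}
\newcommand{\LM}{\mathsf{LMatch}}
\newcommand{\RRM}{\mathsf{RepReMatch}}

\title{Approximating Nash Social Welfare through One Matching:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of dividing indivisible items among $n$ asymmetric agents so as to maximize the Nash social welfare ($\NSW$). Garg, Kulkarni and Kulkarni approximated it in polynomial time within a factor of $2n(\log n+2)$ for submodular valuations, and within $2n$ for additive ones. We obtain both guarantees from one argument of less than a page. It gives the factor $2n-1$, holds for all monotone subadditive valuations, and produces an allocation that is envy-free up to one item ($\EF$).

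The algorithm computes one matching and completes it by envy-cycle elimination. The new ingredient is the edge weight: an agent scores an item by her value for \emph{the set of all items that she likes no more than it}. With these scores the best matching is an upper bound on the optimum, and envy-cycle elimination gives every agent a $1/(2n-1)$ fraction of her score. Separately, we give a short proof of the $2n(\log n+2)$ bound for the original algorithm.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\G$ be a set of $m$ indivisible items and $\A$ a set of $n$ agents. Agent $i$ has a valuation $v_i:2^{\G}\to\mathbb{R}_+$ and a weight $\eta_i>0$, scaled so that $\sum_i\eta_i=1$. An \emph{allocation} is a partition $\x=(\x_1,\dots,\x_n)$ of $\G$, and its Nash social welfare is
\begin{equation}\label{eq:nsw}
\NSW(\x)=\prod_{i\in\A}v_i(\x_i)^{\eta_i}.
\end{equation}
We write $\OPT$ for the maximum of \eqref{eq:nsw}. An allocation is an $\alpha$-approximation if $\NSW(\x)\ge\OPT/\alpha$.

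Garg, Kulkarni and Kulkarni~\cite{GKK20} were the first to approximate this problem within a factor that does not depend on $m$. Their main theorem \cite[Theorem 3.1]{GKK20} gives a polynomial-time $2n(\log n+2)$-approximation for monotone submodular valuations, through an algorithm called $\RRM$. For additive valuations, a second algorithm gives a $2n$-approximation \cite[Theorem 2.1]{GKK20} that is also $\EF$. Later papers improved the submodular factor, first to $O(n)$ \cite{BBKS20,CGM21} and eventually to a constant \cite{FHLZ25,BFHLZ26}. Our aim is to reach the guarantees of \cite{GKK20} by a simpler route than any of these. The only result we use without proof is that a maximum weight bipartite matching can be found in polynomial time.

\subsection{Model}\label{sec:model}
Valuations are nonnegative and monotone, and are accessed through value queries. We abbreviate $v_i(\{j\})$ to $v_i(j)$ and $S\cup\{j\}$ to $S+j$, and let $v_i(j\mid S)=v_i(S+j)-v_i(S)$. Two classes of valuations appear.
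\begin{enumerate}
\item Submodular: $v_i(j\mid T)\le v_i(j\mid S)$ whenever $S\subseteq T$.
\item Subadditive: $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$.
\end{enumerate}
Additive valuations are submodular, and submodular valuations are subadditive.

Agent $i$ \emph{envies} agent $k$ if $v_i(\x_k)>v_i(\x_i)$. An allocation is $\EF$ if for all $i,k$ there is a set $D\subseteq\x_k$ with $|D|\le1$ and $v_i(\x_k\setminus D)\le v_i(\x_i)$.

As in \cite{GKK20}, matchings are computed with real edge weights of the form $\eta_i\log(\text{value})$. Edges of value $0$ are omitted, and a \emph{maximum weight matching} is a heaviest one among those of maximum cardinality.

\subsection{Results}
Our main result, Theorem~\ref{thm:main}, is a deterministic polynomial-time algorithm $\LM$ that returns an $\EF$ $(2n-1)$-approximation for asymmetric agents with subadditive valuations. Since $2n-1<2n<2n(\log n+2)$, it implies both guarantees of \cite{GKK20} stated above, for every $n$. Table~\ref{tab:results} compares it with the earlier proofs.

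\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|p{5.8cm}|}
\hline
\textbf{Reference}&\textbf{Valuations}&\textbf{Factor}&\textbf{Ingredients}\\\hline
\cite{GKK20}&Submodular&$2n(\log n+2)$&Two series of matchings, re-matching\\\hline
\cite{BBKS20}&Subadditive&$8n$&Repeatedly lowered estimates, with a matching and a moving knife for each\\\hline
\cite{CGM21}&Subadditive&$4(n+1)/(1-\epsilon)$&Matching, repair step, an algorithm for approximate $\EFX$\\\hline
\cite{GHLVV23}&Submodular&$\mathrm{e}(n\max_i\eta_i+2+\epsilon)$&Matching, local search, re-matching\\\hline
\cite{FHLZ25,BFHLZ26}&Submodular&$O(1)$&Configuration LP, randomized rounding\\\hline
Theorem~\ref{thm:main}&Subadditive&$2n-1$&Matching, envy-cycle elimination\\\hline
\end{tabular}
\caption{Approximation algorithms for $\NSW$ with value queries. For \cite{BBKS20,CGM21} we quote the factors stated for symmetric agents; both methods also handle weights. $\EFX$ stands for envy-freeness up to any item.}\label{tab:results}
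\end{table}

Theorem 3.1 of \cite{GKK20} is worded as a statement about the output of $\RRM$. To cover this literal form as well, Theorem~\ref{thm:rrm} proves it directly, with a slightly better factor. The main result does not depend on it.

\subsection{Techniques}
The simplest plan is to give each agent one item by a maximum weight matching with weights $\eta_i\log v_i(j)$, and then distribute the rest. The following variant of \cite[Example 1.1]{GKK20} shows why this fails.

\begin{example}\label{ex:naive}
There are two agents $A,B$ of equal weight, one large item and $M\ge2$ small items. Valuations are additive. Agent $A$ values the large item at $M+1$ and each small item at $1$. Agent $B$ values the large item at $M$, one small item at $1$, and the others at $0$. The matching gives the large item to $A$. If it stays with her, the product of the two values is at most $2M+1$, while the optimum has product at least $M^2$.
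\end{example}

The matching fails to see that $A$ would be well served by small items. The matching-first algorithms of \cite{GKK20,BBKS20,CGM21} correct this by adding to $v_i(j)$ an estimate of what agent $i$ will collect later. The estimate is a single number for each agent, and much of the work in those proofs goes into comparing it with both the optimum and the output.

We replace the item by its \emph{lower set}
\[
L_i(j)=\{g\in\G : v_i(g)\le v_i(j)\},
\]
and use $v_i(L_i(j))$ in place of $v_i(j)$. In Example~\ref{ex:naive}, giving the large item to $A$ now scores at most $2M+1$, and giving it to $B$ scores $M(M+1)$. In general, both comparisons become immediate.
\begin{itemize}
\item Every bundle is contained in the lower set of its best item. So the best matching scores at least $\OPT$.
\item If an agent is at least as well off as with item $j$, then no single item of $L_i(j)$ makes her envious. So an $\EF$ allocation cuts $L_i(j)$ into $2n-1$ pieces, none better than her own bundle.
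\end{itemize}
No estimate has to be maintained, no item is re-matched, and there is no accuracy parameter or case analysis.

\subsection{Further Related Work}
The closest earlier proof, and the simplest we know of, is that of Chaudhury, Garg and Mehta~\cite{CGM21}. They also compute one matching and extend it by a fair division procedure. Their score for an item is $n\,v_i(j)+v_i(\G\setminus H_i)$, where $H_i$ consists of the $n$ favorite items of agent $i$. They repair the matching so that nobody prefers an unmatched item, run an approximate $\EFX$ algorithm as a subroutine, and then track the singleton bundles of its output. This yields stronger fairness than ours. Lower sets make all three steps unnecessary for the welfare bound.

Envy-cycle elimination (Lemma~\ref{lem:envy}) is due to Lipton, Markakis, Mossel and Saberi~\cite{LMMS04}. Barman, Bhaskar and Shah~\cite{BBS20} ran it after a matching on single-item values, to obtain a factor $2n$ for the \emph{sum} of valuations. Their paper also splits each bundle of an $\EF$ allocation into one item and a remainder, as we do in Lemma~\ref{lem:cover}. Representing each optimal bundle by its best item is a standard device, used for instance in \cite{NR14,GKK20}. For max-min allocation, Khot and Ponnuswami~\cite{KP07} obtained the factor $2n-1$ by separating large from small items at a guessed threshold. To our knowledge, the lower-set weights and the resulting factor $2n-1$ for $\NSW$ are new.

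For submodular valuations, the constant factors of \cite{FHLZ25,BFHLZ26} are of course better than ours when $n$ is large. For subadditive valuations, a factor $O(n^{1-\epsilon})$ needs exponentially many value queries \cite{BBKS20}, although demand queries allow $O(\sqrt n)$ \cite{CFHLZ26}.

\medskip\noindent\textbf{Organization of the paper:} Section~\ref{sec:main} contains the entire proof of the main result. Section~\ref{sec:rrm} treats $\RRM$. Section~\ref{sec:tight} shows that our analysis of $\LM$ is tight, and Section~\ref{sec:concl} concludes.

\section{Subadditive Valuations}\label{sec:main}
This section describes $\LM$ (Algorithm~\ref{alg:lm}) and proves the following.

\begin{theorem}\label{thm:main}
For asymmetric agents with monotone subadditive valuations, $\LM$ runs in polynomial time and returns an $\EF$ allocation $\x$ with $\NSW(\x)\ge\frac{1}{2n-1}\OPT$.
\end{theorem}

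\subsection{Algorithm}
We first add $n$ dummy items that change the value of no set. Thus we may assume that $m\ge n$ and that some optimal allocation has no empty bundle. Deleting the dummies from the output affects neither the values nor $\EF$.

\begin{algorithm}[ht]
\DontPrintSemicolon
Find an injection $\pi:\A\to\G$ maximizing $\prod_i v_i\big(L_i(\pi(i))\big)^{\eta_i}$, where $L_i(j)=\{g: v_i(g)\le v_i(j)\}$\;
$\x_i\leftarrow\{\pi(i)\}$ for every agent $i$\;
\For{each item $g\notin\pi(\A)$}{
 \While{every agent is envied by someone}{
  Find a cycle of agents, each envying the next, and give each the bundle of the next\;
 }
 Add $g$ to the bundle of an agent whom nobody envies\;
}
\Return{$\x$}
\caption{$\LM$ for the Asymmetric Subadditive $\NSW$ problem}\label{alg:lm}
\end{algorithm}

Line 1 takes $2nm$ value queries and one maximum weight matching, with edge weights $\eta_i\log v_i(L_i(j))$.\footnote{Exact logarithms are not needed. With natural logarithms, an additive error of $1/(2n)$ in the weight of the matching changes the factor to at most $(2n-1)\mathrm{e}^{1/(2n)}\le2n$.} If this matching does not cover $\A$, then every injection has product $0$ and any of them will do.

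\subsection{Analysis}
The first lemma shows that the matching bounds the optimum from above.

\begin{lemma}\label{lem:upper}
$\prod_i v_i\big(L_i(\pi(i))\big)^{\eta_i}\ge\OPT$.
\end{lemma}
\begin{proof}
Let $\x^*$ be an optimal allocation with no empty bundle, and let $g_i$ be an item of $\x_i^*$ maximizing $v_i(g_i)$. Then $\x_i^*\subseteq L_i(g_i)$, so $\prod_i v_i(L_i(g_i))^{\eta_i}\ge\OPT$. The items $g_i$ are distinct, so $i\mapsto g_i$ is one of the injections considered in Line 1.
\end{proof}

The second is the usual guarantee of envy-cycle elimination \cite{LMMS04}. We include its proof for completeness.

\begin{lemma}\label{lem:envy}
$\LM$ stops in polynomial time. Its output $\x$ is $\EF$, and $v_i(\x_i)\ge v_i(\pi(i))$ for all $i$.
\end{lemma}
\begin{proof}
If everyone is envied, repeatedly stepping from an agent to one who envies her closes a cycle. Line 5 moves the agents on the cycle to strictly better bundles among the same $n$ bundles and leaves the others in place. Hence it runs at most $n(n-1)$ times per item. No step lowers the value of an agent for her own bundle, which gives $v_i(\x_i)\ge v_i(\pi(i))$.

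Just before a bundle received its last item, it was empty or unenvied, so every agent valued it at most as much as her own. Her own value has not decreased since. Hence $\x$ is $\EF$.
\end{proof}

The third turns these two properties into a share of the lower set.

\begin{lemma}\label{lem:cover}
If an allocation $\x$ is $\EF$ and $v_i(\x_i)\ge v_i(j)$, then $v_i(L_i(j))\le(2n-1)\,v_i(\x_i)$.
\end{lemma}
\begin{proof}
For each $k\ne i$, choose $D_k\subseteq\x_k$ with $|D_k|\le1$ and $v_i(\x_k\setminus D_k)\le v_i(\x_i)$. The set $D_k\cap L_i(j)$ is empty or is a single item of $L_i(j)$, so it is worth at most $v_i(j)\le v_i(\x_i)$ to agent $i$. Thus $L_i(j)$ is covered by the $2n-1$ sets
\[
\x_i,\qquad \x_k\setminus D_k\quad(k\ne i),\qquad D_k\cap L_i(j)\quad(k\ne i),
\]
each worth at most $v_i(\x_i)$ to her. Monotonicity and subadditivity give the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
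Lemma~\ref{lem:envy} gives the running time and $\EF$, and lets us apply Lemma~\ref{lem:cover} with $j=\pi(i)$. By $\sum_i\eta_i=1$ and Lemma~\ref{lem:upper},
\[
\NSW(\x)\ \ge\ \prod_{i\in\A}\left(\frac{v_i\big(L_i(\pi(i))\big)}{2n-1}\right)^{\eta_i}\ \ge\ \frac{\OPT}{2n-1}.\qedhere
\]
\end{proof}

\begin{remark}
The welfare bound uses only that the objective is monotone and homogeneous of degree one in the agents' values. If Line 1 maximizes a weighted $p$-mean, or the minimum, of the numbers $v_i(L_i(\pi(i)))$, the same proof gives the factor $2n-1$ for that objective. Line 1 is then an assignment problem or a bottleneck assignment problem.
\end{remark}

\section{Submodular Valuations: The Original Algorithm}\label{sec:rrm}
We now prove the theorem of \cite{GKK20} for their own algorithm. In this section, valuations are monotone submodular with $v_i(\emptyset)=0$, as in their analysis.

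\begin{theorem}\label{thm:rrm}
If Phase 1 of $\RRM$ has $r\ge1$ rounds, its output $\x$ satisfies $\NSW(\x)\ge\frac{1}{n(r+2)}\OPT$.
\end{theorem}

The case $n=1$ is trivial. For $n\ge2$, the choice in \cite{GKK20} has $1\le r\le\lceil\log n\rceil+1$. So $n(r+2)\le n(\log n+4)\le2n(\log n+2)$, which is their bound.

\subsection{Algorithm}
$\RRM$ consists of the following phases.
\begin{enumerate}
\item For $r$ rounds, compute a maximum weight matching of the agents to the remaining items, with weights $\eta_i\log v_i(j)$, and set the matched items aside. Call the set of all these items $H$.
\item Start from empty bundles $B_i$. While an edge remains, compute a maximum weight matching of the agents to the remaining items, with weights $\eta_i\log v_i(B_i+j)$, and add each matched item to its agent's bundle.
\item Compute a maximum weight matching of the agents to $H$, with weights $\eta_i\log v_i(B_i+j)$, and add these items to the bundles. Allocate the leftover items arbitrarily.
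\end{enumerate}

\subsection{Notation}
We may assume $\OPT>0$. Fix an optimal allocation $\x^*$ and a best item $g_i$ of each $\x_i^*$. By subadditivity $v_i(g_i)>0$, so the first matching $\sigma$ of Phase 1 covers $\A$. From now on $B_i$ is the bundle of agent $i$ at the end of Phase 2, and $B_i^t$ is her bundle after $t$ rounds of that phase. Let $y_i=\max\{v_i(g_i),v_i(B_i)\}$.

\subsection{Analysis}
We first show that $y_i$ is large. One charging step replaces the induction in \cite{GKK20}.

\begin{lemma}\label{lem:charge}
$v_i(\x_i^*)\le n(r+2)\,y_i$ for every agent $i$.
\end{lemma}
\begin{proof}
Let $d_t=v_i(B_i^t)-v_i(B_i^{t-1})$. An item $j$ left unmatched in round $t$ of Phase 2 has $v_i(j\mid B_i^{t-1})\le d_t$, since otherwise matching $i$ to $j$ would improve that round's matching. By submodularity, $v_i(j\mid B_i)\le d_t$. This applies to the at most $n-1$ items that other agents receive in round $t+1$. Items that are never matched in Phase 2 have no edge at its end, so their marginal value is $0$. Hence, with $F$ the set of items matched in the first round of Phase 2 and $R=\G\setminus(H\cup F)$,
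\[
v_i(R)\le v_i(B_i)+\sum_{j\in R\setminus B_i}v_i(j\mid B_i)\le v_i(B_i)+(n-1)\sum_t d_t=n\,v_i(B_i).
\]
At most $|H\cup F|\le n(r+1)$ items of $\x_i^*$ lie outside $R$, and each is worth at most $v_i(g_i)$. So $v_i(\x_i^*)\le n(r+1)\,v_i(g_i)+n\,v_i(B_i)$.
\end{proof}

The next lemma replaces the halving argument of \cite{GKK20}. It is a form of the re-matching argument of \cite{GHV21,LV21,GHLVV23}, and we claim no novelty for it.

\begin{lemma}\label{lem:exchange}
For every $S\subseteq\A$, some injection $\rho:S\to\G$ maximizing $\prod_{i\in S}v_i(\rho(i))^{\eta_i}$ has $\rho(S)\subseteq\sigma(\A)$.
\end{lemma}
\begin{proof}
Take a maximizer $\rho$ that agrees with $\sigma$ on as many agents as possible, and suppose that $\rho(i_1)\notin\sigma(\A)$. Follow the alternating path $i_1,i_2,\dots$ in $S$ defined by $\rho(i_{t+1})=\sigma(i_t)$. It cannot repeat an agent, because $\sigma$ is injective and $\rho(i_1)\notin\sigma(\A)$. So it ends at an agent $i_k$ with $\sigma(i_k)\notin\rho(S)$. Exchanging the values of $\sigma$ and $\rho$ on $i_1,\dots,i_k$ gives two injections with the same combined weight as before. The weight of $\sigma$ cannot increase, so that of $\rho$ does not decrease. The new $\rho$ agrees with $\sigma$ on more agents, a contradiction.
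\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rrm}]
Apply Lemma~\ref{lem:exchange} to $S=\{i: v_i(g_i)>v_i(B_i)\}$, and extend $\rho$ to a bijection from $\A$ to $\sigma(\A)\subseteq H$. Phase 3 could have chosen $\rho$. Since $i\mapsto g_i$ is an injection on $S$,
\[
\NSW(\x)\ \ge\ \prod_{i\in\A}v_i(B_i+\rho(i))^{\eta_i}\ \ge\ \prod_{i\in S}v_i(\rho(i))^{\eta_i}\prod_{i\notin S}v_i(B_i)^{\eta_i}\ \ge\ \prod_{i\in\A}y_i^{\eta_i}.
\]
By Lemma~\ref{lem:charge}, the last product is at least $\OPT/(n(r+2))$.
\end{proof}

\section{Tightness of the Analysis}\label{sec:tight}
The factor $2n-1$ for $\LM$ cannot be lowered, even for additive valuations. Let $n\ge2$. Agent $1$ has weight $1-\delta$, and the other agents share the weight $\delta$ equally. There are $2n-1$ \emph{common} items, worth $1$ to everybody. There are also $n-1$ \emph{extra} items, worth $0$ to agent $1$ and $1/n$ to the others. Giving all common items to agent $1$ and one extra item to each other agent shows that $\OPT\ge(2n-1)^{1-\delta}n^{-\delta}$.

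The lower set of a common item is all of $\G$, so $\pi$ may match every agent to a common item. The other $n-1$ common items may then go to agents $2,\dots,n$ in turn, each of whom is unenvied at her turn. All remaining items may go to agent $1$, whose bundle stays worth less than $2$ to the others. The output has $\NSW(\x)=2^{\delta}$, and the ratio tends to $2n-1$ as $\delta\to0$.

\section{Conclusions}\label{sec:concl}
Scoring an item by its lower set reduces the approximation guarantees of \cite{GKK20} to a containment (Lemma~\ref{lem:upper}), a covering by $2n-1$ sets (Lemma~\ref{lem:cover}) and envy-cycle elimination. Two questions remain. The first is whether value queries allow a factor below $2n-1$ for asymmetric subadditive agents. The second is whether a constant factor for asymmetric submodular agents has a comparably short proof.

\end{document}
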